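\documentclass[10pt,a4paper]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\Oo}{\mathscr{O}^{(1)}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ODD}{\mathrm{ODD}_3}
\DeclareMathOperator{\Pol}{Pol}
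\DeclareMathOperator{\Inv}{Inv}

\title[The reducts of equality: a short proof]{A short proof of the classification\\ of the reducts of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C40; secondary 08A40, 08A70}
\keywords{reduct, primitive positive definition, local clone, monoidal interval, subcube partition}

\begin{document}

\begin{abstract}
Bodirsky, Chen and Pinsker classified the reducts of equality up to primitive positive interdefinability or, equivalently, the locally closed clones on a countable set which contain all permutations. We give a short, self-contained proof of their classification. It works with the kernels of operations, and needs neither resolution nor a classification of clones on finite sets. Continuum many clones are obtained from the fact that a cycle contains no shorter cycle. The same construction yields continuum many clones whose unary operations are the injections and the constants, which answers one of their questions.
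\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The classification in \cite{BCP} has readers in three areas, and we address them in turn.

\subsection{For model theorists}
A countably infinite set without structure has only one reduct up to first-order interdefinability. Bodirsky, Chen and Pinsker \cite{BCP} showed that it has continuum many up to primitive positive interdefinability, and they described the lattice of these reducts. Their result consists of four statements, Theorems~7, 8, 13 and~15 of \cite{BCP}. We prove all four in full; here they are Theorems~\ref{thm:A}, \ref{thm:B}, \ref{thm:C} and~\ref{thm:D}.

Much of the original proof is syntactic. It describes the relations invariant under certain clones by several normal forms for Horn formulas, and analyses these by resolution. Those descriptions are not part of the four theorems, and we neither use nor reprove them. Beyond the definitions we use only Higman's lemma and its analogue for better-quasi-orders, and these only for the monoids.

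\subsection{For universal algebraists}
The objects to be classified are the locally closed clones which contain all permutations. As in \cite{BCP}, we sort them by their unary parts. The hard case is that in which the unary operations are the injections. Four arguments replace the original treatment of it.
\begin{itemize}
\item The \emph{odd clone} consists of the non-constant operations whose fibres are subcubes. This follows by an induction in the style of the Baker--Pixley theorem \cite{BP} (Proposition~\ref{prop:odd}).
\item Putting two pairs of points in general position gives a short proof of the theorem of Bodirsky and K\'ara \cite{BK} on binary injections (Lemma~\ref{lem:inj}; see also \cite{Bod}).
\item One maximality argument gives both the second cover of the interval and the dichotomy between the odd clone and the clone called Richard (Proposition~\ref{prop:gen}). A relational form of this dichotomy goes back to Bodirsky and Chen \cite{BC}.
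\item An operation which collapses $n$ lines and nothing else detects the length of a cycle, and this gives continuum many clones (Lemma~\ref{lem:cycle}).
\end{itemize}
The last construction also shows that continuum many clones have the injections and the constants as their unary part (Proposition~\ref{prop:extra}). The number of these clones is the second open problem of \cite{BCP}, and we know of no earlier answer.

The other two cases owe more to earlier work. Section~\ref{sec:monoids} streamlines the argument of \cite{BCP}, from which we take the merging of fibres and the use of maximal sequences of fibre sizes. In Section~\ref{sec:finite}, where \cite{BCP} appeals to the theorem of Haddad and Rosenberg \cite{HR}, we carry out directly on the infinite set the classical arguments behind the theorems of S\l upecki, Yablonskii and Burle; see \cite{Yab,Mal,Bur,Lau}.

\subsection{For computer scientists}
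Reducts of equality are also known as equality constraint languages. The complexity of their satisfaction problems was determined in \cite{BK}, that of their quantified problems in \cite{BC,ZMW}, and that of their parameterized optimization problems in \cite{OW}, which draws on \cite{BCP}. A central relation in \cite{OW} is $\ODD$, which says that three values are all equal or all distinct. By Proposition~\ref{prop:odd}, its polymorphisms are exactly the labelled subcube partitions of the sets $\N^n$.

\section{Between logic and algebra}

\subsection{Reducts}
Let $\N=\{0,1,\dots\}$. A \emph{reduct of equality} is a structure on $\N$ whose relations are first-order definable in $(\N,=)$. A formula is \emph{primitive positive} (pp) if it is an existentially quantified conjunction of atomic formulas. A \emph{Horn formula} is a conjunction of clauses, each a disjunction of literals $x\neq y$ and at most one literal $x=y$.

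\subsection{Clones}
Let $\cO^{(n)}$ be the set of maps $\N^n\to\N$, with the topology of pointwise convergence, and let $\cO=\bigcup_{n\geq1}\cO^{(n)}$. In this paper, a \emph{clone} is a subset of $\cO$ which contains the projections and the group $S_\N$ of all permutations, is closed under composition, and is topologically closed in each arity. Likewise, a \emph{monoid} is a closed submonoid of $\Oo$ containing $S_\N$.

The least clone containing a set $\cF$ is denoted by $\cl{\cF}$. It is the closure of the set of term operations over $\cF\cup S_\N$. An operation is \emph{essential} if it depends on at least two variables, and \emph{essentially unary} otherwise.

\subsection{The correspondence}
An operation \emph{preserves} a relation if, applied entrywise to tuples of the relation, it returns a tuple of the relation. We write $\Pol(\Gamma)$ for the set of operations preserving all relations in $\Gamma$, and $\Inv(\cF)$ for the set of relations preserved by all members of $\cF$. If $\Gamma$ is a reduct of equality, then $\Pol(\Gamma)$ is a clone. By \cite{BN} and \cite[Section~2]{BCP}, the map $\Pol$ induces an anti-isomorphism from the reducts modulo pp-interdefinability onto the clones. We need this only to interpret the theorems below, which are stated for clones.

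\section{The result}

For a monoid $\cM$, the \emph{monoidal interval} $I_\cM$ is the set of clones whose unary part is $\cM$. Its least element $\cl{\cM}$ consists of the essentially unary operations obtained from $\cM$, so monoids and unary clones are the same thing. Its greatest element is
\[
\Pol(\cM)=\{f\in\cO : f(g_1,\dots,g_n)\in\cM\text{ for all }g_1,\dots,g_n\in\cM\}.
\]

Let $\PP$ be the set of finite non-decreasing sequences of positive integers, including the empty one. Put $(s_1,\dots,s_k)\sqsubseteq(t_1,\dots,t_n)$ if there are pairwise disjoint sets $A_1,\dots,A_k\subseteq\{1,\dots,n\}$ with $s_i\leq\sum_{j\in A_i}t_j$ for all $i$. This is a partial order; on sequences of equal length it is the entrywise order. An \emph{ideal} is a downward closed subset, possibly empty.

\begin{thm}\label{thm:A}
The lattice $\U$ of monoids has the following properties.
\begin{enumerate}
\item It is countably infinite.
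\item It is isomorphic to the lattice of ideals of $\PP$.
\item It is distributive, and both it and its dual are algebraic.
\item It is a well-quasi-order, and even a better-quasi-order.
\item Each of its elements is finitely generated over $S_\N$.
\end{enumerate}
\end{thm}

An operation is \emph{quasilinear} if it can be written as $\phi_0(\phi_1(x_1)+\dots+\phi_n(x_n))$, where $\phi_1,\dots,\phi_n\colon\N\to\{0,1\}$, the sum is taken modulo $2$, and $\phi_0\colon\{0,1\}\to\N$. Let $\cQ^\cM$ be the union of $\cl\cM$ with the quasilinear operations. For $n\geq3$, let $\cK^\cM_n$ be the union of $\cl\cM$ with the operations taking fewer than $n$ values.

\begin{thm}\label{thm:B}
Let $\cM$ be a monoid with a member that is neither injective nor constant.
\begin{enumerate}
\item If $\cM=\Oo$, then $I_\cM$ is the following chain of type $\omega+1$:
\[
\cl\cM\subsetneq\cQ^\cM\subsetneq\cK_3^\cM\subsetneq\cK_4^\cM\subsetneq\dots\subsetneq\cO .
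\]
\item Otherwise there is a greatest $k\geq1$ such that $\cM$ contains all unary operations with at most $k$ values. If $k=1$, then $I_\cM=\{\cl\cM\}$. If $k\geq2$, then $I_\cM$ is the chain $\cl\cM\subsetneq\cQ^\cM\subsetneq\cK_3^\cM\subsetneq\dots\subsetneq\cK_{k+1}^\cM$, with $k+1$ elements.
\end{enumerate}
\end{thm}

For $\cF\subseteq\cO$, the sets $\cF^+$ and $\cF^-$ arise from $\cF$ by adding and by removing all constant operations. Let $\cI$ be the monoid of injections. The monoids not covered by Theorem~\ref{thm:B} are $\cI$ and $\cI^+$. A \emph{fibre} of a map is a non-empty preimage of a value.

\begin{defn}[\cite{BCP}]\
\begin{itemize}
\item The \emph{Horn clone} $\cH$ consists of the operations $f$ for which there is a non-empty set $I$ of coordinates such that $f(p)=f(q)$ iff $p$ and $q$ agree on $I$.
\item A \emph{bar function} is a binary operation which, for some $k\geq1$, has the value $i$ on the column $\{i\}\times\N$ for each $i<k$, and whose fibres other than these columns are singletons. The \emph{bar clone} $\cB$ is generated by a bar function; we shall see that it does not matter which.
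\item An operation $f$ is \emph{injective in direction $i$} if $p_i\neq q_i$ implies $f(p)\neq f(q)$. The set $\cR$, called \emph{Richard}, consists of the operations which are injective in some direction.
\item Let $f_3$ be a ternary operation with $f_3(x,1,1)=1$, $f_3(2,x,2)=2$ and $f_3(3,3,x)=3$ for all $x$, and whose fibres other than these three lines are singletons. The \emph{odd clone} is $\cS=\cl{f_3}$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:C}
The least monoid is $\cI$, and the following hold.
\begin{enumerate}
\item $\Pol(\cI)=\Pol(\neq)$.
\item $\cH$ is the least element of $I_\cI\setminus\{\cl\cI\}$. Every binary injection generates it, and $\Inv(\cH)$ is the set of relations defined by Horn formulas.
\item $\cB$ is the least element of $I_\cI\setminus\{\cl\cI,\cH\}$, and $\cH\subsetneq\cB$.
\item $\cR$ and $\cS$ are incomparable elements of $I_\cI$. Each $\cC\in I_\cI$ satisfies $\cC\subseteq\cS$ or $\cR\subseteq\cC$.
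\item The power set of $\omega$ under reverse inclusion order-embeds into $[\cR,\Pol(\cI)]$. This interval, the interval $I_\cI$, and the set of all clones have size $2^{\aleph_0}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:D}
The interval $I_{\cI^+}$ is related to $I_\cI$ as follows.
\begin{enumerate}
\item If $\cC\in I_{\cI^+}$, then $\cC^-\in I_\cI$.
\item $\cl{\cI^+}^-=\cl\cI$ and $\Pol(\cI^+)^-=\cS$.
\item The map $\cC\mapsto\cC^-$ is a complete lattice embedding of $I_{\cI^+}$ into $[\cl\cI,\cS]$, preserving the least and the greatest element.
\item For $\cC,\cD\in I_{\cI^+}$ we have $\cC\subsetneq\cD$ iff $\cC^-\subsetneq\cD^-$.
\item If $\cC\in I_\cI$ does not contain $\cR$, then $\cl{\cC^+}\in I_{\cI^+}$.
\item Every $\cC\in I_{\cI^+}$ arises in this way, since $\cC=(\cC^-)^+$.
\item $\cl{\cR^+}=\cO$.
\item $\cH^+$ is the only cover of $\cl{\cI^+}$ in $I_{\cI^+}$.
\item $\cB^+$ is the only cover of $\cH^+$ in $I_{\cI^+}$.
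\end{enumerate}
\end{thm}

The four theorems are proved in Sections~\ref{sec:monoids} to~\ref{sec:const}, one in each.

\subsection{Two remarks on kernels}
The \emph{kernel} of a map, or of a tuple, is the equivalence relation whose classes are its fibres.

\begin{lem}\label{lem:ker}
Let $\cC$ be a clone.
\begin{enumerate}
\item An operation $f\in\cO^{(n)}$ belongs to $\cC$ if for every finite $A\subseteq\N^n$ some $n$-ary member of $\cC$ has the same kernel on $A$ as $f$.
\item Let $f\in\cC$ be $n$-ary, let $A\subseteq\N^2$ be finite, and suppose that each coordinate of $\phi\colon A\to\N^n$ has the same kernel as one of the two projections of $A$. Then $f\circ\phi$ extends to a binary member of $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
Two maps from a finite set to $\N$ with the same kernel differ by a permutation of $\N$. Apply this to $f$ in (1), and to the coordinates of $\phi$ in (2).
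\end{proof}

In particular, every monoid contains $\cI$. We often use part (1) without comment.

\section{Monoids}\label{sec:monoids}

We prove Theorem~\ref{thm:A}. In this section $\cl\cF$ is the monoid generated by $\cF$.

\begin{lem}\label{lem:merge}
Let $\cM$ be a monoid.
\begin{enumerate}
\item If $f\in\cM$ has finite range, then $g\circ f\in\cM$ for all $g\in\Oo$.
\item If $\cM\neq\Oo$, then there is a finite bound on the number of values of the non-injective members of $\cM$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\in\cM$ be non-injective with at least $m$ values, and let $B\subseteq\N$ have at most $m$ elements. A permutation can send two given elements of $B$ into one fibre of $f$, and the others into distinct further fibres. So $\cM$ can identify any two elements of $B$ while keeping the rest apart. By iteration, every map $B\to\N$ extends to a member of $\cM$. Both claims follow.
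\end{proof}

A unary operation is \emph{almost constant} if it is constant outside a finite set. Its \emph{type} $\tau(u)\in\PP$ lists the sizes of its finite fibres. For almost constant $u$ and $v$,
\begin{equation}\label{eq:type}
\tau(u)\sqsubseteq\tau(v)\quad\Longleftrightarrow\quad u=g\circ v\circ\iota\ \text{ for some }g\in\Oo,\ \iota\in\cI .
\end{equation}
Indeed, the right side says that an injection maps the fibres of $u$ into pairwise disjoint unions of fibres of $v$, and the infinite fibre of $v$ must then be used for the infinite fibre of $u$.

\begin{prop}\label{prop:ideals}
Let $D(\cM)$ be the set of types of the almost constant members of $\cM$. Then $D$ is an isomorphism from $\U$ onto the lattice of ideals of $\PP$.
\end{prop}

\begin{proof}
By \eqref{eq:type} and Lemma~\ref{lem:merge}(1), the set $D(\cM)$ is an ideal, and $\cM$ contains all almost constant operations whose type lies in it. These operations and the injections are dense in $\cM$. This is clear if $\cM=\Oo$. Otherwise a non-injective $f\in\cM$ has an infinite fibre $F$, and we can approximate $f$ by $f\circ\iota$, where $\iota\in\cI$ fixes a given finite set pointwise and sends everything else into $F$. Hence $\cM\subseteq\cM'$ iff $D(\cM)\subseteq D(\cM')$.

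Now let $X$ be an ideal, and let $\cE$ be the set of almost constant operations with type in $X$. By \eqref{eq:type}, $\cI\cup\cE$ is closed under composition, so its closure $\cM$ is a monoid. To see that $D(\cM)=X$, let $u\in\cM$ be almost constant of type $s=(s_1,\dots,s_k)$. It is a limit of members of $\cE$. If $k=0$, this shows that $X$ is non-empty, so $s\in X$. Otherwise take $v\in\cE$ which agrees with $u$ on the finite fibres of $u$ and on $s_k$ further points. Then $v$ has $k+1$ fibres of sizes at least $s_1,\dots,s_k,s_k$. At most one of them is infinite, so $s\sqsubseteq\tau(v)$ and $s\in X$.
\end{proof}

For a quasi-order $Q$, let $Q^*$ be the set of finite sequences over $Q$, where $a\leq b$ if $a$ is entrywise below a subsequence of $b$. If $Q$ is a well-quasi-order, then so is $Q^*$ \cite{Hig}, and the same holds for better-quasi-orders \cite{NW}. Both classes contain the well-orders and are closed under suborders, monotone images, and adjoining a greatest element; see \cite{Mil}.

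\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:ideals} is (2), and it shows that $\U$ is infinite. The ideals of a partial order are closed under arbitrary unions and intersections, and so are their complements. This gives (3).

For unary $f$ of finite range, let $w(f)$ list the sizes of all its fibres in non-decreasing order, and let $W\subseteq(\omega+1)^*$ be the set of these sequences. If $w(g)\leq w(f)$, then $g$ has the kernel of $f\circ\iota$ for some $\iota\in\cI$, so $g\in\cl f$.

Let $\cM\neq\Oo$. The sequences $w(f)$ with $f\in\cM\setminus\cI$ have bounded length. In a chain of such sequences, the longest ones are cofinal and are ordered entrywise. Let $w(g)$ be their entrywise supremum. For finite $A\subseteq\N$, some member $w(f)$ of the chain has entries large enough that $f\circ\alpha$ and $g$ have the same kernel on $A$ for a permutation $\alpha$. So $g\in\cM$. By Zorn's lemma, each of our sequences lies below a maximal one, and by Higman's lemma there are only finitely many maximal ones. Thus $\cM=\cl{f_1,\dots,f_r}$ with all $f_i$ of finite range. By Lemma~\ref{lem:merge}(2), $\Oo$ is generated by any non-injective operation with infinite range. This proves (5).

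Finally, $(w(f_1),\dots,w(f_r))\mapsto\cl{f_1,\dots,f_r}$ is a well-defined monotone map from $W^*$ to $\U$, whose image contains every monoid other than $\Oo$. The order $W^*$ is countable and, by the facts quoted above, a better-quasi-order. This gives (1) and (4).
\end{proof}

\section{Essential operations of finite range}\label{sec:finite}

We prove Theorem~\ref{thm:B}. A \emph{square} in $\N^n$ is a family of four points, indexed by $(x,y)\in\{0,1\}^2$, in which one coordinate depends only on $x$ and all others only on $y$. An operation is \emph{even} if on every square it takes each value at an even number of indices.

\begin{lem}[Yablonskii \cite{Yab}]\label{lem:yab}
An essential operation with at least three values takes at least three values on some square.
\end{lem}

\begin{proof}
Write it as $f(x,y)$, where $x$ is a variable on which $f$ depends and $y$ is the tuple of the others. Choose $b$ such that $f(\cdot,b)$ is not constant. Suppose that $f(\cdot,b)$ takes at least three values. As $f$ is essential, there are $a,b'$ with $f(a,b')\neq f(a,b)$, and we choose $a'$ so that $f(a',b)$ is a third value. If $f(\cdot,b)$ takes just two values, choose $(a,b')$ at which $f$ has another value, and then $a'$ with $f(a',b)\neq f(a,b)$. In both cases $\{a,a'\}\times\{b,b'\}$ is the required square.
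\end{proof}

\begin{lem}\label{lem:even}
An operation is quasilinear iff it is even and takes at most two values. Every essential even operation is quasilinear.
\end{lem}

\begin{proof}
On a square, the four values of $\sum_i\phi_i(x_i)$ add up to $0$ modulo $2$, so quasilinear operations are even. Conversely, let $f$ be even, with values in $\{0,1\}$, say. Then the change of $f$ modulo $2$ when $x_i$ is replaced by $0$ does not depend on the other variables; call it $\phi_i(x_i)$. Replacing one variable after another gives $f(x)=f(0,\dots,0)+\sum_i\phi_i(x_i)$. The second claim now follows from Lemma~\ref{lem:yab}.
\end{proof}

\begin{prop}\label{prop:finite}
Let $\cM$ be as in Theorem~\ref{thm:B}, let $\cC\in I_\cM$, and let $f\in\cC$ be essential. Then $\cC$ contains all quasilinear operations. If $f$ is not quasilinear and takes at least $m$ values, where $2\leq m<\omega$, then $\cC$ contains all operations with at most $m$ values.
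\end{prop}

\begin{proof}
As $\cM$ is neither $\cI$ nor $\cI^+$, the ideal $D(\cM)$ contains a non-empty sequence, and hence the sequence $(1)$ and the empty one. So $\cC$ contains the constants and the characteristic function $\chi_a$ of each singleton $\{a\}$. Every map $\{0,1\}\to\N$ extends to a member of $\cM$. Therefore the restriction of $f$ to any square, read as a map on $\{0,1\}^2$, extends to a member of $\cC$.

Suppose that $f$ is quasilinear. Two of its $\phi_i$ with $i\geq1$ are non-constant, so on some square $f$ is addition modulo $2$, up to renaming values. On a finite set, every map $\N\to\{0,1\}$ is a sum of maps $\chi_a$. Hence $\cC$ contains all quasilinear operations.

Otherwise $f$ is not even, so it takes a value $c$ an odd number of times on some square. There $\chi_c\circ f$ is conjunction, up to negations of its arguments and its value. Negation extends to a permutation, so every Boolean function extends to a member of $\cC$. On a finite set, every $\{0,1\}$-valued operation is a Boolean combination of maps $\chi_a(x_i)$. Hence $\cC$ contains all operations with at most two values.

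We continue by induction on $m\geq3$. By Lemma~\ref{lem:yab} there are points $p^1,\dots,p^m$ with distinct values under $f$, the first three lying in a square. Each coordinate takes at most $m-1$ values on these points. Let $g$ be an operation with values in $\{1,\dots,m\}$. The operations $g_i(x)=p^{g(x)}_i$ belong to $\cC$ by induction, and $f(g_1,\dots,g_n)$ has the same kernel as $g$. So $g\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The sets $\cQ^\cM$ and $\cK_n^\cM$ are topologically closed, the former by Lemma~\ref{lem:even}. They are closed under composition; for $\cQ^\cM$ this is because every map $\{0,1\}\to\{0,1\}$ is affine. They form a strictly increasing chain above $\cl\cM$.

If $\cM\neq\Oo$, then $k$ exists, since $\cM$ contains the constants and the operations of finite range are dense. If $\cM=\Oo$, put $k=\infty$. The unary part of $\cQ^\cM$ is $\cM$ iff $k\geq2$, and that of $\cK_n^\cM$ is $\cM$ iff $n\leq k+1$.

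Let $\cC\in I_\cM$ differ from $\cl\cM$, so that it has essential members. If they are all quasilinear, then $\cC=\cQ^\cM$ by Proposition~\ref{prop:finite}. Otherwise let $m$ be the supremum of the numbers of values of those which are not. The proposition gives $\cC=\cK^\cM_{m+1}$ if $m$ is finite, and $\cC=\cO$ if $m$ is infinite.
\end{proof}

\section{Essential operations of infinite range}\label{sec:infinite}

We prove Theorem~\ref{thm:C}. Two points which differ in all coordinates are the images of $0$ and $1$ under a tuple of injections, so $\Pol(\cI)\subseteq\Pol(\neq)$. The unary part of the clone $\Pol(\neq)$ is $\cI$, so equality holds. This is statement (1), and it shows that $I_\cI$ consists of the clones which preserve $\neq$.

The sets $\cH$ and $\cR$ are closed under composition, and in each arity they are finite unions of closed sets. So they are clones. They preserve $\neq$, as do $f_3$ and the bar functions.

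For a non-empty set $J$ of coordinates, a \emph{$J$-edge} is a pair of points of $\N^n$ which differ exactly on $J$. A map \emph{collapses} a pair if it has the same value at both points, and \emph{separates} it otherwise. Two edges are \emph{independent} if in each coordinate the entries of one differ from those of the other. Any two points which agree outside $J$ form $J$-edges with a common third point. Therefore:
\begin{equation}\label{eq:edge}
\text{if $f$ depends on a variable in $J$, then $f$ separates some $J$-edge.}
\end{equation}
In $\N^2$, we call $\{1\}$-edges \emph{horizontal} and $\{2\}$-edges \emph{vertical}.

\subsection{The Horn clone}

\begin{lem}[Bodirsky and K\'ara \cite{BK}]\label{lem:inj}
If $\cC\in I_\cI$ has an essential member, then it contains the binary injections.
\end{lem}

\begin{proof}
Let $f\in\cC$ depend on $x_1$ and on a variable in $J=\{2,\dots,n\}$. By \eqref{eq:edge}, it separates a $\{1\}$-edge $E$ and a $J$-edge $E'$. Take points $p,q$ which differ in all coordinates and have no entry occurring in $E$ or $E'$, and put $r=(q_1,p_2,\dots,p_n)$. As $f(p)\neq f(q)$, the operation $f$ separates the $\{1\}$-edge $\{p,r\}$ or the $J$-edge $\{r,q\}$. Either way it separates a $\{1\}$-edge and a $J$-edge which are independent. By Lemma~\ref{lem:ker}(2), there is a binary $g\in\cC$ with
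\[
g(0,0)\neq g(1,0)\quad\text{and}\quad g(2,1)\neq g(2,2).
\]
This $g$ is non-constant on the row and on the column through $(2,0)$, so it also separates a horizontal and a vertical edge which meet in that point. Applying permutations to its arguments, we obtain:
\begin{quote}
$(*)$ If a horizontal and a vertical edge are independent or have a common point, then some binary member of $\cC$ separates both.
\end{quote}

Suppose that $A\subseteq\N^2$ is a minimal finite set on which no binary member of $\cC$ is injective. The projections show that $|A|\geq3$. For each $w\in A$, some member of $\cC$ is injective on $A\setminus\{w\}$. It collapses exactly one pair of points of $A$, and this pair contains $w$. Hence there are $h,h'\in\cC$ which collapse exactly one pair each, say $e$ and $e'$, with $e\neq e'$.

The map $(h,h')$ sends $e$ to a vertical and $e'$ to a horizontal edge. These edges are independent if $e\cap e'=\emptyset$, and have a common point otherwise. Let $g'\in\cC$ separate both, by $(*)$. Every other pair in $A$ is separated by both $h$ and $h'$, and $g'$ preserves $\neq$. So $g'(h,h')$ is injective on $A$, a contradiction. Lemma~\ref{lem:ker}(1) completes the proof.
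\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Iterating a binary injection $h$ gives injections of all arities, so $\cl h=\cH$. By Lemma~\ref{lem:inj}, this clone lies in every element of $I_\cI$ other than $\cl\cI$.

A relation $R$ is preserved by $S_\N$ and $h$ iff membership in $R$ depends only on the kernel of a tuple and the kernels of the tuples in $R$ are closed under intersection. Horn formulas define relations with this property. For the converse we use the argument of McKinsey \cite{McK}. Let $R$ have the property, let $\theta$ be the kernel of a tuple outside $R$, and form the clause $\bigvee_{(i,j)\in\theta}x_i\neq x_j$. If some kernel occurring in $R$ contains $\theta$, then the least such kernel contains a pair $(k,l)\notin\theta$, and we add the literal $x_k=x_l$. The resulting Horn clause holds on $R$ and fails on tuples with kernel $\theta$. The conjunction of these clauses defines $R$.
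\end{proof}

\subsection{The odd clone}
A \emph{subcube} of $\N^n$ is a set obtained by fixing the values of some coordinates, possibly of none or of all. Note that
\begin{equation}\label{eq:cubes}
\text{for two disjoint subcubes, some coordinate is fixed on both, to different values.}
\end{equation}
Let $\ODD$ be the set of triples whose entries are all equal or all distinct. Three points of $\N^n$ are \emph{aligned} if they satisfy $\ODD$ in every coordinate.

\begin{prop}\label{prop:odd}
For $f\in\cO$ the following are equivalent.
\begin{enumerate}
\item $f\in\Pol(\cI^+)$.
\item $f$ preserves $\ODD$.
\item Every fibre of $f$ is a subcube.
\item $f\in\cS^+$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). Three aligned points are the images of $0,1,2$ under a tuple of members of $\cI^+$.

(2)$\Rightarrow$(3). A fibre $F$ which contains two of three aligned points contains the third. Choose $p,q\in F$ so that the set $J$ of coordinates in which they differ is as large as possible. Let $Q$ be the subcube of points which agree with $p$ outside $J$. Given $s\in Q$, choose $r,r'\in Q$ whose entries in $J$ differ from each other and from those of $p,q,s$. The triples $(p,q,r)$, $(p,r,r')$ and $(r,r',s)$ are aligned, so in turn $r,r',s\in F$. Thus $Q\subseteq F$. A point of $F\setminus Q$ would differ from a suitable point of $Q$ on all of $J$ and in a further coordinate. So $F=Q$.

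(3)$\Rightarrow$(4). Let $f$ be non-constant. It suffices to show that for any distinct fibres $F_1,\dots,F_m$, with $m\geq2$, some member of $\cS$ is constant on each of them and takes $m$ different values there. For $m=2$ a projection does this, by \eqref{eq:cubes}. Let $m\geq3$. By induction, and after permuting values, for $j=1,2,3$ there is $g_j\in\cS$ which has the value $i$ on $F_i$ for all $i\neq j$. Then $f_3(g_1,g_2,g_3)$ has the value $i$ on $F_i$ for $i\leq3$, and the value $f_3(i,i,i)$ on $F_i$ for $i\geq4$. These $m$ values are different.

(4)$\Rightarrow$(1). A subcube containing two of three aligned points contains the third. So $f_3$ preserves $\ODD$, and the clone $\Pol(\ODD)$ contains $\cS^+$. Its unary part is $\cI^+$, so it lies in $\Pol(\cI^+)$.
\end{proof}

As $\cS$ preserves $\neq$, it has no constant member. So $\cS$ is the set of non-constant operations whose fibres are subcubes. In particular, $\cH\subseteq\cS$.

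\subsection{The bar clone and Richard}

\begin{lem}\label{lem:two}
Let $\cC\in I_\cI$, and let $E,E'$ be distinct vertical edges in $\N^2$. In each of the following cases, some binary member of $\cC$ collapses $E$ and separates $E'$.
\begin{enumerate}
\item $\cC\not\subseteq\cH$, and $E,E'$ are independent.
\item $\cC\not\subseteq\cS$, and $E,E'$ lie in the same column.
\end{enumerate}
\end{lem}

\begin{proof}
Since we may apply permutations to the arguments, it suffices to treat one example each of independent edges, of meeting edges in a column, and of disjoint edges in a column.

(1) An operation $f\in\cC\setminus\cH$ collapses a $J$-edge for some $J$ containing a variable on which $f$ depends. By \eqref{eq:edge} it separates another $J$-edge. A third $J$-edge, independent of both, is either collapsed or separated. So there are two independent $J$-edges of which $f$ collapses one and separates the other. Lemma~\ref{lem:ker}(2) gives $g\in\cC$ with $g(0,0)=g(0,1)$ and $g(1,2)\neq g(1,3)$.

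(2) By Proposition~\ref{prop:odd}, an operation in $\cC\setminus\cS$ takes exactly two values on some three aligned points. Lemma~\ref{lem:ker}(2) gives $g\in\cC$ with $g(0,0)=g(0,1)\neq g(0,2)$. This settles meeting edges. The edge $\{(0,3),(0,4)\}$ is disjoint from both of these edges and is either collapsed or separated by $g$. This settles disjoint edges.
\end{proof}

\begin{prop}\label{prop:gen}
Let $\cC\in I_\cI$.
\begin{enumerate}
\item If $\cC\not\subseteq\cH$, then $\cC$ contains every bar function.
\item If $\cC\not\subseteq\cS$, then $\cC$ contains $\cR$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $\cC\not\subseteq\cH$, so $\cH\subseteq\cC$ by Theorem~\ref{thm:C}(2). Let $f$ be a bar function in case (1), and a member of $\cR$ in case (2). We may assume that $f$ is injective in direction $1$. Let $n$ be its arity and fix a finite $A\subseteq\N^n$.

Let $K$ be the set of kernels on $A$ of the $n$-ary members of $\cC$. Since $\cH\subseteq\cC$, this set contains the equality relation and is closed under intersection. Let $\lambda$ and $\theta$ be the kernels on $A$ of $f$ and of the first projection $\pi$, so that $\lambda\subseteq\theta\in K$. We must show that $\lambda\in K$.

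Let $\eta$ be maximal among the members of $K$ contained in $\lambda$, say the kernel of $b\in\cC$. Suppose that there is a pair $e\in\lambda\setminus\eta$, and consider any pair $e'\in\theta\setminus\lambda$. The map $(\pi,b)\colon A\to\N^2$ has kernel $\eta$, and sends $e$ and $e'$ to vertical edges $E$ and $E'$. These are distinct, because $\lambda$ contains $\eta$ and $e$ but not $e'$. If they lie in different columns, then they are independent, because $\eta\subseteq\theta$. In case (1) they do lie in different columns, since a bar function is constant or injective on each column.

So Lemma~\ref{lem:two} gives $g\in\cC$ collapsing $E$ and separating $E'$. The kernel of $g(\pi,b)$ contains $\eta$ and $e$, but not $e'$. Intersect $\theta$ with these kernels for all $e'\in\theta\setminus\lambda$. The result belongs to $K$, is contained in $\lambda$, and properly contains $\eta$. This contradiction shows that $\lambda=\eta\in K$.
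\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3) and (4)]
A bar function preserves $\neq$ and is not in $\cH$. By Proposition~\ref{prop:gen}(1), all bar functions therefore generate the same clone $\cB$, and it is the least element of $I_\cI$ not contained in $\cH$. Together with statement (2), this gives (3).

The dichotomy in (4) is Proposition~\ref{prop:gen}(2). The operation $f_3$ is injective in no direction, so $\cS\not\subseteq\cR$. A binary operation whose only fibre with more than one point is $\{(0,0),(0,1)\}$ lies in $\cR$, but not in $\cS$, since this fibre is not a subcube.
\end{proof}

\subsection{Continuum many clones above Richard}
As in \cite{BCP}, we add cyclic side conditions to the clause $\bigvee_i x_i\neq y_i$, and tell the resulting relations apart by operations which are injective wherever possible. Our side conditions are plain inequalities.

For $k\geq4$, view $\Z_k$ as a cycle in which $i$ is adjacent to $i\pm1$. Let $C_k$ be the relation in the variables $x_i,y_i$ ($i\in\Z_k$) defined by
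\[
\bigvee_{i\in\Z_k}x_i\neq y_i\quad\wedge\bigwedge_{i,j\text{ distinct, non-adjacent}}\{x_i,y_i\}\cap\{x_j,y_j\}=\emptyset .
\]

For $n\geq4$, index the coordinates of $\N^n$ by $\Z_n=\{0,\dots,n-1\}$. For $i\in\Z_n$, let $L_i$ be the line on which coordinate $i$ is free, coordinate $i-1$ has the value $i+1$ (computed in $\Z_n$), and all other coordinates have the value $i$. Then:
\begin{equation}\label{eq:lines}
\begin{gathered}
\text{coordinate $j$ is fixed on each $L_i$ with $i\neq j$, and among these lines}\\
\text{only $L_{j+1}$ and $L_{j+2}$ have the same value there.}
\end{gathered}
\end{equation}
Two lines are both fixed in $n-2\geq2$ coordinates and agree in at most one of them, so the lines are disjoint. Let $h_n$ be an $n$-ary operation whose fibres are these lines and the remaining singletons. It lies in $\cS$ by Proposition~\ref{prop:odd}, and so it preserves $\neq$.

\begin{lem}\label{lem:cycle}
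For $n,k\geq4$, the operation $h_n$ preserves $C_k$ iff $n\neq k$.
\end{lem}

\begin{proof}
A list of $n$ tuples of length $2k$ is the same as a family of points $p^i,q^i\in\N^n$ ($i\in\Z_k$). The $j$-th tuple, which we call \emph{row $j$}, consists of their $j$-th coordinates.

For $k=n$, take $p^i,q^i\in L_i$ with $i$-th coordinates $n$ and $n+1$. By \eqref{eq:lines}, every row lies in $C_n$. But $h_n(p^i)=h_n(q^i)$ for all $i$, so $h_n$ does not preserve $C_n$.

Conversely, suppose that all rows of a family lie in $C_k$ and its image under $h_n$ does not. As $h_n$ preserves $\neq$, we have $h_n(p^i)=h_n(q^i)$ for all $i\in\Z_k$. For each $j\in\Z_n$, row $j$ provides an index $\psi(j)\in\Z_k$ such that $p^{\psi(j)}$ and $q^{\psi(j)}$ differ in coordinate $j$. These points lie in a common fibre, which can only be $L_j$. Hence $\psi$ is injective. By \eqref{eq:lines}, the points $p^{\psi(j+1)}$ and $p^{\psi(j+2)}$ agree in coordinate $j$. As row $j$ lies in $C_k$, the indices $\psi(j+1)$ and $\psi(j+2)$ are adjacent. So the cycle $\Z_n$ is a subgraph of the cycle $\Z_k$, and $n=k$.
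\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(5)]
For $X\subseteq\omega$, put $\sigma(X)=\Pol(\{\neq\}\cup\{C_{m+4}:m\in X\})$. These relations remain true when the kernel of a tuple is refined. An operation in $\cR$ returns a tuple whose kernel refines that of one of its arguments. So $\cR\subseteq\sigma(X)\subseteq\Pol(\neq)$. By Lemma~\ref{lem:cycle}, $h_{m+4}\in\sigma(X)$ iff $m\notin X$. Hence $\sigma(X)\subseteq\sigma(Y)$ iff $Y\subseteq X$. There are at most $2^{\aleph_0}$ clones, since a clone is determined by the finite restrictions of its members.
\end{proof}

In logical terms, no $C_n$ is pp-definable from $\neq$ and the other $C_k$. All infinite sets satisfy the same sentences about equality, so every infinite structure has at least continuum many reducts up to pp-interdefinability, as noted in \cite{BCP}.

\section{Essential operations of infinite range, with constants}\label{sec:const}

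We prove Theorem~\ref{thm:D}. Proposition~\ref{prop:odd} has already shown that $\Pol(\cI^+)=\cS^+$, and only one more observation is needed.

\begin{lem}\label{lem:const}
Let $\cD=\cl\cF$. Suppose that substituting constants for some variables of a member of $\cF$ always gives a member of $\cD^+$. Then $\cl{\cF^+}=\cD^+$.
\end{lem}

\begin{proof}
The set $\cD^+$ is topologically closed, so it suffices to show that it contains every term operation over $\cF^+\cup S_\N$. Consider $f(t_1,\dots,t_n)$ with $f\in\cF\cup S_\N$ and, by induction, $t_1,\dots,t_n\in\cD^+$. Absorb the constant $t_i$ into $f$. What remains is a constant, or a member of $\cD$ applied to members of $\cD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Each $\cC\in I_{\cI^+}$ contains all constants and lies in $\cS^+$. Hence $\cC^-=\cC\cap\cS$ and $\cC=(\cC^-)^+$. Statements (1), (2) and (4) follow, and $\cC\mapsto\cC^-$ is injective and preserves all meets. Given a non-empty family of clones $\cC_i\in I_{\cI^+}$, the set $\cF=\bigcup_i\cC_i^-$ satisfies the hypothesis of Lemma~\ref{lem:const}. So $\bigvee_i\cC_i=(\bigvee_i\cC_i^-)^+$, which completes (3).

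If $\cC\in I_\cI$ does not contain $\cR$, then $\cC\subseteq\cS$ by Theorem~\ref{thm:C}(4), so $\cl{\cC^+}\subseteq\cS^+$. This is (5), and (6) follows as $\cR\not\subseteq\cS$.

For (7), let $f\in\cO$ and let $h$ be a binary injection. Then $g(y,\bar x)=h(y,f(\bar x))$ lies in $\cR$, and $g(0,\bar x)$ has the same kernel as $f$.

Fixing one variable of a binary injection or of a bar function gives a member of $\cI^+$. By Lemma~\ref{lem:const}, $\cH^+$ and $\cB^+$ are clones, and they lie in $I_{\cI^+}$. Now (8) and (9) follow from (4) and Theorem~\ref{thm:C}(2),(3).
\end{proof}

This completes the proof of the classification. The following addition answers the question of \cite{BCP} mentioned in the introduction.

\begin{prop}\label{prop:extra}
The power set of $\omega$ under reverse inclusion order-embeds into $I_{\cI^+}$. In particular, $|I_{\cI^+}|=2^{\aleph_0}$.
\end{prop}

\begin{proof}
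Let $C_k^+$ consist of $C_k$ and the constant tuples. The clones $\Pol(\{\ODD\}\cup\{C^+_{m+4}:m\in X\})$ lie in $I_{\cI^+}$, and every $h_n$ preserves $\ODD$. So it suffices to show that $h_n$ preserves $C_k^+$ iff $n\neq k$. For $n=k$ the example in Lemma~\ref{lem:cycle} still applies, as its image is not constant.

Let $n\neq k$, and take a family of points $p^i,q^i$ with all rows in $C_k^+$. Suppose that its image $s$ under $h_n$ is not in $C_k^+$. Call a fibre of $h_n$ \emph{occupied} if it contains a point of the family. As $s$ is not constant, at least two fibres are occupied. Let $J$ be the set of indices of the non-constant rows; these rows lie in $C_k$. By \eqref{eq:cubes}, for any two occupied fibres some coordinate in $J$ is fixed on both. In particular, two points of the family in the same fibre agree in a row belonging to $C_k$. So $s$ satisfies the inequalities in the definition of $C_k$, and therefore $h_n(p^i)=h_n(q^i)$ for all $i$.

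As in Lemma~\ref{lem:cycle}, it follows that $L_j$ is occupied for every $j\in J$. Pick $j\in J$. Comparing $L_j$ with another occupied fibre gives a second element $j'\in J$, and comparing $L_j$ with $L_{j'}$ gives a third. By \eqref{eq:lines}, every remaining coordinate takes at least two values on these three occupied lines. So $J=\Z_n$. Thus all rows lie in $C_k$, and $s\in C_k$ by Lemma~\ref{lem:cycle}, a contradiction.
\end{proof}

\section{Open problems}

The classification does not list all elements of the two uncountable intervals $I_\cI$ and $I_{\cI^+}$. Our arguments suggest two questions about them.
\begin{itemize}
\item Is there a simple combinatorial criterion for one subcube partition to generate another? By Proposition~\ref{prop:odd}, this question concerns both $[\cl\cI,\cS]$ and $I_{\cI^+}$.
\item Can $[\cR,\Pol(\neq)]$ be described by the ideals of a natural order on finite structures, as the monoids are in Theorem~\ref{thm:A}?
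\end{itemize}

\end{document}
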